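# Comment on central limit behavior at the edge of chaos: a universal law for smoothly weighted sums of iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Comment [arXiv:0906.1262] on a Brief Report by Grassberger, Tirnakli, Tsallis and Beck argue that Lévy distributions play no role for sums of iterates of the logistic map near the critical point, and that sums dominated by transients are probably not universal. We prove that transients do have a universal limit law, which appears when the ends of the summation range are smoothed. A weighted sum of about $2^m$ iterates, centered and divided by $\lambda^m$, converges with all its moments, where $\lambda\in(-0.3,-0.17)$ is a universal number. This holds at the critical point and throughout the critical window. Up to a scale factor, the limit is independent of the map, the observable and the initial density. We also prove that (i) its tails are stretched exponentials with a universal exponent, so it is not a Gaussian, a $q$-Gaussian or a Lévy law, and (ii) unweighted sums with a fixed number of discarded iterates are indeed not universal.

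---

In their Comment [1] on a Brief Report by Grassberger [2], Tirnakli, Tsallis and Beck defend the numerical finding [3] that sums of $N$ iterates of the logistic map are close to $q$-Gaussian when the attractor has $n$ bands and $N\sim n^2$. They also argue that a) the Lévy distributions suggested in [2] do not apply, and b) the distributions produced by transients, which [2] expects to be universal, are unlikely to be so. They observe that a case for universality would require control of the rate at which rescaled iterates of the map approach the Feigenbaum function. Later work has described the multiscale structure of transient sums [4] and of sums at band-splitting points [5], and has proposed the value $q=5/3$ [6]. These studies rest on numerics and scaling arguments. We know of no published proof of a universal limit law.

In this note we prove such a law for smoothly weighted sums. It applies when $N$ is at most comparable to $n$, a regime which [1] sets aside. We also turn b) into a theorem for the original sums, so that each side of the debate turns out to be partly right about transients.

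The quantity discussed in [1–3] is
$$Y=\sum_{i=N_0+1}^{N_0+N}x_i, \tag{1}$$
where $x_{i+1}=1-ax_i^2$, the point $x_0$ is random, and $a$ is near $a_c=1.401155\ldots$. We fix an observable $\varphi\in C^3[-1,1]$ and a $C^\infty$ weight $w$ supported in $[A,B]\subset(0,\infty)$, and consider
$$Y_m=\sum_{i\ge1}w(i/2^m)\,\varphi(x_i). \tag{2}$$
For $\varphi(x)=x$, this is the integral against $-w'(t)\,dt$ of the sum (1) with $N_0=0$ and $N=\lfloor 2^mt\rfloor$. We are thus studying the process of partial sums, smoothed in time.

We first recall what is needed from renormalization theory. Let $\mathcal M$ consist of the even real-analytic self-maps $F$ of $[-1,1]$ with $F(0)=1$, $F''(0)<0$ and $F'<0$ on $(0,1]$. Write $r=-F(1)$, and let $p$ be the positive fixed point. If $0<r<F(r)$ and $F(F(r))\le r$, the renormalization
$$RF(x)=-F(F(rx))/r$$
is again in $\mathcal M$. A *Feigenbaum map* is an $f\in\mathcal M$ with negative Schwarzian derivative that can be renormalized infinitely often. We use two known facts [7–10].

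(F1) $R$ has a fixed point $g$, with $-g(1)=0.3995\ldots$. For every Feigenbaum map, $R^lf\to g$ exponentially fast on a complex neighborhood of $[-1,1]$, and hence of $[-2,2]$. The logistic map is a Feigenbaum map only at $a=a_c$.

(F2) The fixed point is hyperbolic. Its unstable manifold is a curve $g_s$ with $Rg_s=g_{\delta s}$, where $\delta=4.669\ldots$. The logistic family crosses the stable manifold transversally.

Call $f_m\in\mathcal M$ a *critical sequence with parameter $s$* if it converges to a Feigenbaum map $f$ on a complex neighborhood of $[-1,1]$ and, for some $C,l_1,L_0$ and $\rho<1$,
$$\sup|R^lf_m-g|\le C(\rho^l+\delta^{l-m})\quad(l_1\le l\le m-L_0),\qquad R^{m-L}f_m\to g_{s\delta^{-L}}\quad(L\ge L_0). \tag{3}$$
The supremum and the limit refer to a complex neighborhood of $[-2,2]$. By (F1), $f_m=f$ is a critical sequence with $s=0$. By (F2) and the normal form of [8], in which $R$ multiplies the unstable coordinate by $\delta$ and contracts the others, logistic maps with parameters $a_m$ form a critical sequence whenever $\delta^m(a_m-a_c)$ converges. The parameter $s$ is then a fixed nonzero multiple of this limit. The same holds for any transversal analytic family.

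**Theorem.** *There are a number $\lambda\in(-0.3,-0.17)$ and random variables $\Xi_s(w)$, $s\in\mathbb R$, with the following properties.*

*(i) Let $f_m$ be a critical sequence with parameter $s$ and limit $f$. Let $x_0$ have any bounded density, and form $Y_m$ from its orbit under $f_m$. Then*
$$\lambda^{-m}\big(Y_m-\langle Y_m\rangle\big)\longrightarrow c(f,\varphi)\,\Xi_s(w)$$
*in distribution and with all moments. The law of $\Xi_s(w)$ depends only on $s$ and $w$.*

*(ii) For each $f$, $c(f,\cdot)$ is a nonzero continuous linear functional on $C^3[-1,1]$. For the logistic map and $\varphi(x)=x$, we have $c>0$.*

*(iii) If $\int w\ne0$, there is a $C$ such that, for both signs and all large $y$,*
$$e^{-Cy^\gamma}\le \mathbb P\big(\pm\Xi_s(w)>y\big)\le e^{-y^\gamma/C},\qquad \gamma=\frac{\ln 2}{\ln(2/|\lambda|)}\in(0.28,\,0.37).$$

The mechanism is as follows. Grouping consecutive terms in pairs renormalizes the observable. A smooth weight makes constants, and differences of the form $\psi\circ f-\psi$, almost invisible in the fluctuations. What remains is governed by the single eigenvalue $\lambda$.

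Several of the ideas have precedents. Smooth weights are used to accelerate quasiperiodic averages [11]. The scaling of transients goes back to [12], and the role of orbits that linger near unstable cycles is described in [4]. Sums with an oscillating factor were renormalized in [13], and limit laws driven by a subleading renormalization exponent are known for translation flows [14]. Our use of inverse functions, real bounds and invariant cones follows the approach of [15] to the Feigenbaum equation.

The proof starts with explicit bounds. Define $U$ by $U(F(x))=x^2$, so that $\Psi=\sqrt U$ is the positive inverse branch of $F$. Put
$$I=[-\tfrac37,1],\qquad \eta=-U''/U',\qquad \sigma=U'''/U'-\tfrac32\eta^2 .$$
Call $F$ *regular* if $\frac13\le r\le\frac37$ and $U$ is analytic on $I$ with
$$U'<0,\qquad 0\le\eta\le0.3,\qquad 0\le\sigma\le0.18. \tag{4}$$

For regular $F$, the function $\eta$ is nonincreasing, because $\eta'=-\sigma-\eta^2/2$. The function $U$ is convex, with $U(-r)=1$ and $U(1)=0$. Integrating $U'$ over $[-r,1]$ gives
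$$|U'(1)|\ge\frac{0.3}{e^{0.3(1+r)}-1},\qquad\text{hence}\qquad 0.56(1-z)\le U(z)\le0.75(1-z)\quad\text{on }[-r,1]. \tag{5}$$
In particular $U(r)>r^2$, that is, $r<F(r)$.

On $[-r,1)$ put $\omega=-U'/(2U)$ and $\omega_0=1/(2(1-z))$. Convexity gives $\omega\ge\omega_0$. Integrating $|U'(y)|\ge|U'(z)|e^{-\eta(z)(y-z)}$ over $[z,1]$ gives
$$\omega\le\frac{\omega_0x}{1-e^{-x}}\le\omega_0\Big(1+\frac x2+\frac{x^2}{12}\Big),\qquad x=\eta(z)(1-z)\le\tfrac37.$$
Thus
$$\eta<0.35\le\omega_0\le\omega\le\omega_0+0.27\eta .$$
This implies $0<\omega-\eta\le\omega_0$ and $\omega^2+(\omega-\eta)^2\le2\omega_0^2$. Moreover,
$$\Psi'=-\omega\Psi,\qquad \Psi''/\Psi'=\omega-\eta,\qquad \Psi'''/\Psi'=\sigma+\tfrac32\omega^2+\tfrac32(\omega-\eta)^2 .$$

For $-r\le z\le\frac9{49}$ we have $\omega_0\le0.6125$ and $\omega<0.7$. Also $|\Psi'|\le(\omega_0+0.081)\sqrt{0.75(1-z)}$, and this bound increases with $z$. On that range, therefore,
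$$|\Psi'|\le0.543,\qquad 0<3\Psi'\Psi''\le0.542,\qquad \tfrac32|\Psi'|^3\le-\Psi'''\le0.712. \tag{6}$$
At the origin the same formulas give
$$0.374\le|\Psi'(0)|\le0.504,\quad |\Psi''(0)|\le0.252,\quad |U'(0)|\le0.872,\quad U''(0)\le0.262. \tag{7}$$
It follows that $|U'|<1$ and $-0.315\le U'''\le0$ on $I$. Finally, (5) gives $p<0.57$. Since $\Psi$ is concave, $|\Psi'|\le p\,\omega(p)<0.71$ on $[-r,p]$.

**Lemma 1.** *The logistic map at $a_c$ and all its renormalizations are regular. So is every map sufficiently close to $g$.*

*Proof.* Let $F$ be regular, and let a tilde refer to $RF$. For $y\in I$, the point $z=-ry$ lies in $[-r,\frac9{49}]$, and $z<\Psi(z)\le1$. We have $\tilde U(y)=r^{-2}U(\Psi(z))$. The chain rules for $\eta$ and $\sigma$ give
$$\tilde\eta(y)=r\big[\omega-\eta+|\Psi'|\,\eta\circ\Psi\big](z),\qquad \tilde\sigma(y)=r^2\big[\sigma+\tfrac32\omega^2+\Psi'^2\,\sigma\circ\Psi\big](z).$$
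Since $\eta(\Psi(z))\le\eta(z)$, we get $0<\tilde\eta\le r\omega<0.3$. Likewise
$$0<\tilde\sigma\le\tfrac9{49}(0.18\times1.295+0.735)<0.18.$$
So $\tilde U$ satisfies (4) strictly.

To control $\tilde r$, note that $\tilde U$ is decreasing and $\tilde U(-\tilde r)=1$. Put $x=\Psi(r^2)$, so that $\tilde U(-r)=U(x)/r^2$. As $U(y)/(1-y)$ is nonincreasing,
$$U(x)\le\frac{x^2(1-x)}{1-r^2}\le\frac4{27(1-r^2)}.$$
For $r=\frac37$ this gives $\tilde U(-r)\le9604/9720<1$, so $\tilde r>\frac37$. For $r=\frac13$, (5) gives
$$U(x)\ge\frac{0.3\,(1-\sqrt{2/3})}{e^{0.4}-1}>0.1119>\frac19,$$
so $\tilde r<\frac13$.

The logistic map has $\eta=\sigma=0$ and $r=a-1$. Start from $a\in[\frac43,\frac{10}7]$. The intermediate value theorem gives nested closed parameter intervals such that, on the $l$th one, $f,\dots,R^lf$ are regular and the ratio of $R^lf$ takes every value in $[\frac13,\frac37]$. A parameter common to all these intervals is infinitely renormalizable, so it equals $a_c$.

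The limit $g$ is therefore regular. Since $g=Rg$, it satisfies all the inequalities strictly, and hence so do nearby maps. ∎

We now renormalize observables. Adding two consecutive terms of an orbit leads to the operator
$$\mathcal L\psi(y)=\psi(-ry)+\psi(\Psi(-ry)).$$
The function $y^2-\tilde U(y)$ equals $\tilde U(RF(y))-\tilde U(y)$, so its sums along orbits of $RF$ telescope. We subtract a multiple of it:
$$\hat{\mathcal L}\psi=\mathcal L\psi-\kappa\,(y^2-\tilde U),$$
where $\kappa$ is chosen to make $(\hat{\mathcal L}\psi)''(0)=0$. With $\chi=\psi'$ and $P=\chi+\Psi'\,\chi\circ\Psi$, we have $(\hat{\mathcal L}\psi)'=-T\chi$, where
$$T\chi(y)=rP(-ry)+\kappa\,(2y-\tilde U'(y)),\qquad \kappa=\frac{r^2P'(0)}{2-\tilde U''(0)} .$$
In the space $\mathcal X=\{\chi\in C^2(I):\chi'(0)=0\}$, consider the cone
$$\mathcal C=\{\chi\in\mathcal X:\ 0\le-\chi''\le0.8\,\chi(0)\}.$$

**Lemma 2.** *Let $F$ and $RF$ be regular, and let $\chi\in\mathcal C$ with $\chi(0)=1$. Then, for an absolute constant $\epsilon>0$,*
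$$0.438\,r\le T\chi(0)\le0.74\,r,\qquad \epsilon\le-\frac{(T\chi)''}{T\chi(0)}\le0.77\quad\text{on }I.$$

*Proof.* At a point $\Psi(z)\in(0,1]$, write $v=\chi$ and $d=-\chi'\ge0$. Then $0.6\le v\le1$. Integrating $(\chi'^2)'\le-1.6\chi'$ from $0$ gives $d^2\le1.6(1-v)$. Hence
$$\alpha v+\beta d\le\alpha+0.4\beta^2/\alpha\qquad(\alpha,\beta>0). \tag{8}$$

At $z=0$, (7) gives
$$0\le-P'(0)=|\Psi''|v+\Psi'^2d\le0.252v+0.255d\le0.356.$$
So $\kappa_0=-\kappa/r$ satisfies $0\le\kappa_0\le0.247|P'(0)|\le0.088$. By (7) and (8),
$$T\chi(0)/r=1-|\Psi'(0)|v-\kappa_0|\tilde U'(0)|\ge1-0.559v-0.056d\ge0.438.$$
Here $v\ge1-0.4\,U(0)\ge0.7$, so also $T\chi(0)/r\le1-0.374\times0.7<0.74$.

Next, $-(T\chi)''(y)/r=-r^2P''(z)+\kappa_0|\tilde U'''(y)|$, with $z=-ry$ and
$$-P''=|\chi''(z)|+|\Psi'''|v+3\Psi'\Psi''d-|\Psi'|^3|\chi''(\Psi)| .$$
By (6), this is at least $(0.9-0.8)|\Psi'|^3$, and $|\Psi'|=\omega\Psi$ is bounded below. By (6) and (8), it is at most $0.8+0.712v+0.542d\le1.678$. Therefore
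$$-(T\chi)''/r\le\tfrac9{49}\times1.678+0.088\times0.315\le0.336,$$
and $0.336/0.438<0.77$. ∎

Take $F=g$. The normalized map $\chi\mapsto T\chi/T\chi(0)$ sends a Lipschitz constant $K$ for $\chi''$ to at most $r^3(1+0.543^4)K/0.438+C\le0.2K+C$. Schauder's theorem therefore gives an eigenfunction $\chi_*\in\mathcal C$, with $\chi_*(0)=1$ and $\chi_*''$ Lipschitz. We define $\lambda<0$ by
$$T\chi_*=-\lambda\chi_* .$$
Lemma 2 shows that $0.17<|\lambda|<0.3$ and that $\chi_*$ is interior to $\mathcal C$. Let $\psi_*$ be a primitive of $\chi_*$, extended continuously by constants outside $I$.

From now on we fix a critical sequence and take $m$ large. We write $F_l=R^lf_m$, and an index $l$ on any object refers to $F_l$. Enlarging $l_1$ and $L_0$, we may assume that $F_l$ is close to $g$ for $l_1\le l\le m-L_0$. Constants $C$ do not depend on $m$, on the level or on $x_0$.

Let $l_0$ be the first level from which on all $R^lf$ are regular, and put $\hat{\mathcal L}_l=\mathcal L_l$ for $l<l_0$. Write $\|\psi\|$ for the $C^3$ norm on $I\cup[-r_l,1]$. Let $\nu_l$ be the uniform measure on the cycle of $F_l$ that corresponds to the fixed point $p_{m-L_0}$. Then
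$$\nu_l(\psi)=\tfrac12\nu_{l+1}(\mathcal L_l\psi)=\tfrac12\nu_{l+1}(\hat{\mathcal L}_l\psi).$$
Put $\psi_0=\varphi-\nu_0(\varphi)$ and $\psi_{l+1}=\hat{\mathcal L}_l\psi_l$.

**Lemma 3.** *If $\nu_l(\psi)=0$ and $l\le j\le m-L_0$, then*
$$\|\hat{\mathcal L}_{j-1}\cdots\hat{\mathcal L}_l\psi\|\le C|\lambda|^{j-l}\|\psi\|. \tag{9}$$
*There is a $c=c(f,\varphi)$, satisfying part (ii) of the Theorem, such that for $l=m-L$ with $L\ge L_0$ fixed,*
$$\limsup_{m\to\infty}\big\|\lambda^{-l}\psi_l-c\,(\psi_*-\nu_l(\psi_*))\big\|\le C\delta^{-L}. \tag{10}$$

*Proof.* Functions of mean zero are controlled by their derivatives, so it suffices to study the operators $T_l$, which take values in $\mathcal X$. Finitely many low levels affect only the constants.

Order $\mathcal X$ by $\mathcal C$. The norm $\inf\{t:-t\chi_*\le\chi\le t\chi_*\}$ is equivalent to the $C^2$ norm. Put $\varepsilon_l=\rho^l+\delta^{l-m}$. Since $\chi_*''$ is Lipschitz, (3) gives $T_l\chi_*=|\lambda|\chi_*+O(\varepsilon_l)$. Lemma 2 gives $T_l\chi\ge\epsilon'|\lambda|\chi(0)\chi_*$ on $\mathcal C$, for an absolute $\epsilon'\in(0,1)$.

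Let $\chi_{l+1}=T_l\chi_l/|\lambda|$. Let $[\alpha_l,\beta_l]$ be the smallest interval with $\alpha_l\chi_*\le\chi_l\le\beta_l\chi_*$, and put $M_l=\max(|\alpha_l|,|\beta_l|)$. Apply $T_l$ to $\chi_l-\alpha_l\chi_*$ and $\beta_l\chi_*-\chi_l$, whose values at $0$ add up to $\beta_l-\alpha_l$. This yields
$$\alpha_{l+1}\ge\alpha_l-C\varepsilon_lM_l,\qquad\beta_{l+1}\le\beta_l+C\varepsilon_lM_l, \tag{11}$$
$$\beta_{l+1}-\alpha_{l+1}\le(1-\epsilon')(\beta_l-\alpha_l)+C\varepsilon_lM_l .$$
The sum of the $\varepsilon_l$ is bounded uniformly in $m$, which proves (9).

For the limit map $f$ itself we may take $\varepsilon_l=\rho^l$. Then $\alpha_l$ and $\beta_l$ have a common limit, so $\lambda^{-l}\psi_l'\to c\chi_*$. The number $c$ is linear in $\varphi$, and continuous by (9). At any fixed level $j$, the function $\psi_j'$ for $f_m$ converges to that for $f$. Applying (11) from level $j$ to level $m-L$, and then letting $j\to\infty$, gives (10).

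Suppose that $\psi_{l_0}'=1$, which lies in $\mathcal C$. Its successive images under the $T_l$ are interior to $\mathcal C$, and $T_l\chi_*\ge(1-C\rho^l)|\lambda|\chi_*$ for large $l$. Hence $\lambda^{l_0}c>0$. For the logistic map and $\varphi(x)=x$, this applies with $l_0=0$, by Lemma 1.

For general $f$, the $2^{l_0}$ compositions of branches occurring in $\mathcal L_{l_0-1}\cdots\mathcal L_0$ map $[-1,1]$ diffeomorphically onto disjoint intervals. We can therefore choose $\varphi$ so that $\psi_{l_0}'=1$. ∎

The next step is to follow a random orbit through the levels. Put $D_0=[-1,1]$ and $D_l=[-\bar p_l,\bar p_l]$, where $\bar p_l=p_{l-1}/r_{l-1}$. The map $F_l$ preserves $D_l$, and $F_l(\pm\bar p_l)=-\bar p_l$. Start from $u_0=x_0$ and $\tau_0=0$. Let $t_l$ be the first $t\ge0$ with $|F_l^t(u_l)|\le p_l$, and set
$$u_{l+1}=-F_l^{t_l}(u_l)/r_l,\qquad\tau_{l+1}=\tau_l+2^lt_l,\qquad\theta_l=\tau_l/2^l .$$
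The point $y_{l,i}=F_l^i(u_l)$ is the rescaled position at time $\tau_l+2^li$. It lies in $[-r_l,1]$ for $i>t_l$.

**Lemma 4.** *(a) $\langle e^{\theta_l/C}\rangle\le C$ for $l\le m-L_0+1$.*

*(b) For fixed $L\ge L_0$, the pair $(\theta_{m-L},u_{m-L})$ has a limit law that depends only on $s$ and $L$.*

*(c) Let $x_0$ be uniform and $1\le l\le m-L_0$. Given $t_0=0$ and $t_1,\dots,t_{l-1}$, the probability that $t_l\ge t$ is at least $e^{-Ct}$.*

*Proof.* We have $t_0\le1$, and $u_1$ has a bounded density. For $l\ge1$, there is a uniform $\Lambda>1$ with $|F_l'|\ge\Lambda$ on $[p_l,\bar p_l]$. To see this, note that the fixed points of $R^lf$ are repelling by Singer's theorem [16], and that $|g'(p)|>1/0.71$. The slope at $\bar p_l$ has modulus $F_{l-1}'(p_{l-1})^2$. The minimum principle for maps with nonpositive Schwarzian derivative [16] then gives the bound for $R^lf$ and $g$, and it persists for nearby maps.

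The inverse branches of $u_l\mapsto u_{l+1}$ are
$$u\mapsto-r_lu,\qquad u\mapsto\pm\Psi_l\circ(-\Psi_l)^{t-1}(-r_lu)\quad(t\ge1),$$
where the power denotes iteration. Each is defined on all of $D_{l+1}$ and has derivative at most $r_l\Lambda^{-t}$ in modulus, with $t=0$ for the first branch. The logarithms of these moduli have uniformly bounded derivatives. Hence all compositions of branches have uniformly bounded distortion.

It follows that the densities of the $u_l$ are uniformly bounded, so $\mathbb P(t_l\ge t)\le C\Lambda^{-t}$. Since $\theta_l=\sum_{j<l}2^{j-l}t_j$, Jensen's inequality gives (a). Bounded distortion also gives (c), because $\{t_l\ge t\}$ contains an interval of length $e^{-Ct}$ next to $\bar p_l$.

For (b), approximation in $L^1$ lets us assume that $u_1$ has a positive Lipschitz density, with bounds uniform in $m$. One step sends a density whose logarithm has Lipschitz constant $K$ to one with constant at most $r_lK+C$. For large $K$, we can then subtract a fixed small multiple of the uniform density and still have constant at most $K$. Thus any two such densities are coupled at a geometric rate.

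Up to an error in total variation that is exponentially small in $j$, we may therefore start from the uniform density $j$ levels below $m-L$. The finitely many maps then involved converge, by (3). So the joint law of $u_{m-L}$ and any fixed number of preceding $t_l$ converges to a limit depending only on $s$ and $L$. By (a), the earlier $t_l$ contribute arbitrarily little to $\theta_{m-L}$. ∎

We can now estimate the weighted sums. Put $h_l=2^{l-m}$ and
$$S_l(w,\psi)=\sum_{i\ge0}w\big(h_l(\theta_l+i)\big)\,\psi(y_{l,i}).$$
Then $S_0(w,\psi_0)$ differs from $Y_m$ by a deterministic constant.

Call a level $l\le m-L_0$ *good* if $\tau_{l+1}+2^l\le A2^m$. At a good level, only points of $[-r_l,1]$ carry nonzero weight. Let $k$ be the last good level, and put $J=m-k$. All lower levels are good too, and Lemma 4(a) gives
$$\mathbb P(J>j)\le Ce^{-2^j/C}. \tag{12}$$

For $i\ge1$, the points at level $l$ come in pairs:
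$$y_{l,t_l+2i}=-r_ly_{l+1,i},\qquad y_{l,t_l+2i-1}=\Psi_l(-r_ly_{l+1,i}).$$
Write $\nabla_hw=w(\cdot-h)-w$. Grouping these pairs, and summing the telescoping term by parts, we obtain for $l<k$ the exact identity
$$S_l(w,\psi)=S_{l+1}(w,\hat{\mathcal L}_l\psi)+S_{l+1}\big(\nabla_{h_l}w,\ \psi\circ\Psi_l(-r_l\,\cdot)\big)+\kappa\,S_{l+1}\big(\nabla_{h_{l+1}}w,\ U_{l+1}\big). \tag{13}$$
Here $|\kappa|\le C\|\psi\|$. The new weights have integral zero and are supported in $[A,B+1]$.

**Lemma 5.** *For $l\le k$ and $\nu_l(\psi)=0$,*
$$|S_l(w,\psi)|\le C\,2^J|\lambda|^{k-l}\|\psi\|,\qquad |S_0(w,\psi_0)-S_l(w,\psi_l)|\le C\,h_l\,2^J|\lambda|^k .$$

*Proof.* Let $H(\zeta)$ be the following statement. For every $B$ there are $C$ and $K$ such that
$$|S_l(w,\psi)|\le C\,2^J\zeta^{k-l}\|w\|_{C^K}\|\psi\|$$
for all $w$ supported in $[A,B]$, all $l\le k$, and all $\psi$ with $\nu_l(\psi)=0$. Counting the nonzero terms proves $H(2)$.

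Assume $H(\zeta)$ for some $\zeta\ge|\lambda|$. In the last two terms of (13), taken at level $j$, split the observable into its mean and a centered part. For the centered part, use $H(\zeta)$ and $\|\nabla_hw\|_{C^K}\le h\|w\|_{C^{K+1}}$.

For the mean, use Poisson summation. If $v$ has integral zero, then $|\sum_{i\in\mathbb Z}v(h(\theta+i))|\le Ch^4\|v\|_{C^5}$. This contribution obeys the same bound as the centered one, because $h_j^4\le16^{j-k}\le\zeta^{k-j}$. So, for some $K'$, the last two terms of (13) total at most
$$C\,h_j\,2^J\zeta^{k-j}\|w\|_{C^{K'}}\|\psi\|. \tag{14}$$

Iterate (13) from level $l$ to level $k$, and bound the final sum by counting its terms. By (9) and $h_j\le2^{j-k}$,
$$|S_l(w,\psi)|\le C\,2^J\|w\|_{C^{K'}}\|\psi\|\sum_{j=l}^{k}|\lambda|^{j-l}(\zeta/2)^{k-j}.$$
This proves $H(\max\{|\lambda|,0.6\zeta\})$. After finitely many steps we reach $H(|\lambda|)$, which is the first claim. The second follows by summing (14) over $j<l$, with $\zeta=|\lambda|$ and $\|\psi_j\|\le C|\lambda|^j$. ∎

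*Proof of the Theorem.* Part (ii) is contained in Lemma 3. Put
$$X_m=\lambda^{-m}S_0(w,\psi_0),\qquad X_m^{(L)}=\lambda^{-L}S_{m-L}\big(w,\ \psi_*-\nu_{m-L}(\psi_*)\big).$$
Lemma 5 gives $|X_m|\le C(2/|\lambda|)^J$. By (12),
$$\mathbb P(|X_m|>y)\le Ce^{-y^\gamma/C}\quad\text{uniformly in }m. \tag{15}$$
Both parts of Lemma 5, together with (10) and $\delta>2$, show that for each $L$ and all large $m$,
$$|X_m-cX_m^{(L)}|\le C\,2^{-L}(2/|\lambda|)^J\qquad\text{on }\{J\le L\}. \tag{16}$$

For fixed $L$, the variable $X_m^{(L)}$ is a continuous function of $\theta_{m-L}$, $u_{m-L}$, $F_{m-L}$ and $\nu_{m-L}$. By (3) and Lemma 4(b), it converges in law to a variable $X^{(L)}$ that depends only on $s,w,L$ and $L_0$. By (12) and (16), $X_m-cX_m^{(L)}$ tends to zero in probability as $m\to\infty$ and then $L\to\infty$.

Apply this first to a logistic sequence with parameter $s$ and $\varphi(x)=x$, for which $c>0$. It shows that the laws of the $X^{(L)}$ form a Cauchy sequence in the Lévy–Prokhorov metric. Let $X$ have the limit law. Then $X_m\to cX$ in law for every critical sequence with parameter $s$, and (15) gives convergence of all moments. Any two sequences can be treated with the same $L_0$. This proves (i), with $\Xi_s(w)=X-\langle X\rangle$. The upper bound in (iii) follows from (15).

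For the lower bound, we first show that the fixed point deviates from the mean. Let $\psi'=\chi\in\mathcal C$ with $\chi(0)=1$, and let $F_l$ and $F_{l+1}$ be regular, with $l<m-L_0$. The function $Q=\psi+\psi\circ\Psi_l$ has derivative $P$. On $[-r_l,0]$ we have $P\ge0.92-0.543$. On $[0,p_l]$ we have $\chi\ge\chi\circ\Psi_l\ge0.6$ and $|\Psi_l'|<0.71$, so $P\ge0.17$. Now $\psi(p_l)=Q(p_l)/2$ with $p_l>\frac13$, while $\nu_l(\psi)$ is an average of $Q/2$ over points of $[-r_l,\frac9{49}]$. Hence
$$\psi(p_l)-\nu_l(\psi)>0.01. \tag{17}$$

By (i), we may use a logistic sequence with uniform $x_0$. Take $L$ large, put $l=m-L$, and consider the event
$$t_0=0,\qquad\theta_{l+1}\le K_0,\qquad t_{l+1}\ge(B+1)2^L .$$
For a large fixed $K_0$, Lemma 4(a,c) shows that its probability is at least $e^{-C2^L}$. On this event level $l$ is good, so $J\le L$.

The points $y_{l+1,i}$ with $1\le i<t_{l+1}$ lie in $[-\bar p_{l+1},-p_{l+1}]$, where the map expands. They are therefore within $C\Lambda^{i-t_{l+1}}$ of $-\bar p_{l+1}$. Consequently, all points $y_{l,i}$ of nonzero weight are within $C\Lambda^{-2^L}$ of $p_l$. Comparing the sum of the weights with an integral and using (16), we find that on this event
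$$X_m=(2/\lambda)^L\Big[c\,\big(\psi_*(p_l)-\nu_l(\psi_*)\big)\int w+o(1)\Big].$$
Here $o(1)\to0$ as $L\to\infty$, uniformly on the event and in $m\ge m(L)$.

By (17), the bracket has a fixed sign and stays away from zero. Since $\lambda<0$, even and odd $L$ give the two signs of $X_m$. Let $m\to\infty$, and choose $L$ of the required parity with $(2/|\lambda|)^L$ a suitable bounded multiple of $y$. Then $2^L$ is comparable to $y^\gamma$, and the lower bound in (iii) follows. ∎

Some consequences deserve mention. Part (iii) excludes Gaussians, whose tails are too thin, and $q$-Gaussians with $q<1$, which have bounded support. It also excludes $q$-Gaussians with $q>1$ and non-Gaussian Lévy laws, which have power tails. For weighted sums, claim a) is thus proved, but the $q$-Gaussian is ruled out as well.

The fluctuations of a weighted sum of about $N$ terms decrease as $N^{-\log_2(1/|\lambda|)}$, with an exponent between $1.7$ and $2.6$. Shifting $m$ by one in (i) gives the exact scaling relation
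$$\Xi_s\big(w(\cdot/2)\big)\overset{d}{=}\lambda\,\Xi_{\delta s}(w).$$

We finally return to the unweighted sum (1) and prove claim b). Let $f$ be the logistic map at $a_c$, let $\mu$ be the mean of $x$ over its attractor, and let $x_0$ be uniform.

**Proposition.** *Fix $N_0\ge0$. There are $C^\infty$ unimodal maps $f^{(K)}$, $K\ge1$, which equal $f$ on the invariant interval $[-r,1]$, and for each of which the laws of $Y-N\mu$ are tight. Along any sequence $N\to\infty$ on which these laws converge for every $K$, the limits are not all affine images of one law.*

*Proof.* Take for $\nu_l$ the invariant probability measure on the attractor of $R^lf$. The proofs of (9) and (17) are unchanged. In particular, (17) with $\psi(x)=x$ gives $p>\mu$.

Group the terms of $Y-N\mu$ in pairs, level by level. At level $l$, we set aside at most $2t_{l+1}+3$ terms that are unpaired or precede entry into the next level. The term subtracted in $\hat{\mathcal L}_l$ telescopes. Hence (9) and Lemma 4 give
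$$\sup_N|Y-N\mu|\le C\sum_l|\lambda|^l(1+t_{l+1})<\infty\quad\text{almost surely}.$$

Choose a set $E$ of positive measure near $p$ on which this supremum, taken with $N_0=0$, is bounded. An orbit starting in $\pm\Psi^j(E)$ stays near $p$ for $j$ steps and then lies in $E$. So $Y-N\mu\ge j(p-\mu)-C$ for all large $N$. Thus, for each $K$, the set
$$G_K=\{x_0:\ Y-N\mu>K\text{ for all large }N\}$$
has positive measure both near $p\in[-r,1]$ and near $-p\in[-1,-r]$.

Using a density point of $G_K$, choose a smooth diffeomorphism $H_K$ of $[-1,1]$ which is the identity on $[-r,1]$ and sends all but a fraction $1/K$ of $[-1,-r]$ into $G_K$. Put $f^{(K)}=f\circ H_K$. From time $1$ on, its orbit from $x_0$ is the $f$-orbit of $H_K(x_0)$. This gives tightness.

After passing to a subsequence of $N$, each limit law is the sum of two measures. The first has mass $(1+r)/2$, has unbounded support, and does not depend on $K$. The second escapes to infinity as $K\to\infty$. The vague limit of these laws is therefore neither a probability measure nor concentrated at one point.

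This is impossible for affine images of a fixed law. Indeed, if their scale factors converge to a finite nonzero value, a vague limit has mass $0$ or $1$. If the scale factors tend to $0$ or $\infty$, it is supported on at most one point. ∎

To sum up, sums with a sharp cutoff and fixed $N_0$ retain nonuniversal information, as [1] expected. Smoothing the cutoffs reveals a universal law generated by the transients, with scaling factor $\lambda$ and tail exponent $\gamma=\ln2/\ln(2/|\lambda|)$. The Theorem covers the critical point and every fixed ratio $N/n$. It makes no assertion about the limit $N/n\to\infty$, which includes $N\sim n^2$.
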